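\documentclass{amsart}
\usepackage{amssymb}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\D}{\mathbb{D}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\SL}{\mathbf{SL}(2)}
\newcommand{\Ks}{\mathcal{K}_{sym}}
\newcommand{\av}[1]{\left\langle #1\right\rangle}

\begin{document}
\title{Isotropic measures and the $L_{-2}$ Minkowski problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that every even isotropic measure on the unit circle is the $L_{-2}$ surface area measure of an origin-symmetric convex body. More generally, for an arbitrary even measure, the planar $L_{-2}$ Minkowski problem has at least as many distinct solutions as the Herglotz transform of the measure has critical points, counted with multiplicity. No regularity, positivity of density, or nondegeneracy is assumed, and the bound is sharp. We also find an obstruction stronger than the Kazdan--Warner condition. Together these results settle the existence problem for smooth positive data with eight critical points, the smallest number that a solvable datum can have: a solution exists if and only if some special linear image of the datum is isotropic.
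\end{abstract}

\maketitle

\section{Introduction}

The classical Minkowski problem is nonlinear, but its answer is linear. A measure on $\mathbb S^{n-1}$ whose support spans $\R^n$ is the surface area measure $S_K$ of a convex body $K$ exactly when its first moments vanish. Lutwak's $L_p$ Minkowski problem \cite{Lut} prescribes $s_K^{1-p}S_K$ instead, where $s_K$ is the support function. At $p=-n$ it becomes the centro-affine Minkowski problem of Chou and Wang \cite{CW}. This problem is equivariant under the noncompact group $\mathbf{SL}(n)$, has no general a priori estimates, and is subject to obstructions of Kazdan--Warner type.

We study the even problem in the plane. Let $\Ks$ be the set of origin-symmetric convex bodies in $\R^2$, not necessarily smooth, and write points of $\mathbb S^1$ as $\omega=(\cos\theta,\sin\theta)$. Given a nonzero, finite, even Borel measure $\mu$ on $\mathbb S^1$, we look for $K\in\Ks$ whose support function $s$ satisfies
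\begin{equation}\label{e:main}
s^3(s''+s)=\mu .
\end{equation}
Here $s''+s=S_K$ in the sense of distributions. If such a body exists we call $\mu$ \emph{solvable}. We identify a function $f$ with the measure $f\,d\theta$. When $f$ is smooth and positive, every solution is smooth and has affine support function $f^{1/3}$. It shrinks homothetically under an anisotropic affine curve shortening flow.

The known existence theorems for \eqref{e:main} rest on nondegeneracy, symmetry or discreteness. Ai, Chou and Wei \cite{ACW} gave a winding number criterion for positive $C^2$ data satisfying a nondegeneracy condition; see \cite{JWW} for data that are not even. Chen \cite{Chen} and Ivaki \cite{Iv} treated data of period $\pi/k$, $k\ge2$. Ivaki also proved, by a curvature flow, that the solvable smooth data are dense in the uniform norm, and he showed that each of them has at least eight critical points. Zhu \cite{Zhu} and Shan \cite{Shan1} solved discrete problems in every dimension. Shan has also treated measures invariant under an irreducible group; see the account in \cite{Shan2}. For smooth data in higher dimensions we refer to \cite{JLW,JLZ,Li}.

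Our criterion applies to all even measures and, like Minkowski's, it concerns moments. The measure $\mu$ is \emph{isotropic} if $\int\omega\otimes\omega\,d\mu$ is a multiple of the identity, that is, if
\[
\int_{\mathbb S^1}\cos2\theta\,d\mu=\int_{\mathbb S^1}\sin2\theta\,d\mu=0 .
\]
To make this condition affine invariant, we introduce the Herglotz transform
\[
F_\mu(z)=\frac1{2\pi}\int_{\mathbb S^1}\frac{e^{2i\theta}+z}{e^{2i\theta}-z}\,d\mu(\theta),\qquad z\in\D=\{|z|<1\}.
\]
Let $N(\mu)\in\{0,1,\dots,\infty\}$ be the number of zeros of $F_\mu'$ in $\D$, counted with multiplicity. Isotropy means that $F_\mu'(0)=0$. As we shall see, $N(\mu)\ge1$ means that some $\SL$ image of $\mu$ is isotropic.

\begin{theorem}[Main theorem]\label{t:main}
For every nonzero, finite, even Borel measure $\mu$ on $\mathbb S^1$, equation \eqref{e:main} has at least $N(\mu)$ distinct solutions in $\Ks$. In particular, every even isotropic measure is solvable.
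\end{theorem}

This contains the existence theorem of \cite{ACW}, the density theorem of \cite{Iv}, and the solvability of $\pi/k$-periodic and of even discrete planar data; see Section \ref{s:concl}.

For smooth $f$, let
\[
Df(\theta)=\frac1{2\pi}\,\mathrm{p.v.}\!\int_{-\pi/2}^{\pi/2}\frac{f(\theta)-f(\theta+t)}{\sin^2t}\,dt .
\]
We strengthen Ivaki's eight-point theorem by determining the sign of $Df$ at eight of the critical points (Theorem \ref{t:nec}). This gives a necessary and sufficient condition in the first case that his theorem leaves open.

\begin{theorem}\label{t:eight}
Let $f$ be smooth, positive and even, with at most eight critical points on $\mathbb S^1$. The following are equivalent:
\begin{enumerate}
\item $f$ is solvable;
\item $f$ has four local maxima and four local minima, with $Df>0$ at the maxima and $Df<0$ at the minima;
\item some $\SL$ image of $f$ is isotropic.
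\end{enumerate}
\end{theorem}

For example, a positive nonconstant function $a_0+a_1\cos(2\theta-\alpha)+a_2\cos(4\theta-\beta)$ is solvable if and only if $|a_1|<2|a_2|$.

For general measures the condition $N(\mu)\ge1$ is not necessary (Example \ref{ex}). It does characterize a stable form of solvability, and the count in Theorem \ref{t:main} cannot be improved.

\begin{theorem}\label{t:sharp}
\begin{enumerate}
\item Suppose $\mu$ is not a multiple of $d\theta$. Then $N(\mu)\ge1$ if and only if $\nu+c\,d\theta$ is solvable for every $c\ge0$ and every even measure $\nu$ in some weak neighborhood of $\mu$.
\item Let $f$ be smooth and even. Suppose that the zeros of $F_f'$ in $\overline{\D}$ are simple and lie in $\D$. Then $f+c$ has exactly $N(f)$ solutions for all large constants $c$.
\end{enumerate}
\end{theorem}

To prove the main theorem we use a functional $J$ whose critical points are the solutions. On ellipses, $J$ is the harmonic function $\operatorname{Re}F_\mu$, so a zero of $F_\mu'$ suggests a mountain pass. The difficulty is that the pass could escape to infinity through increasingly eccentric bodies. We do not try to rule this out by blow-up analysis. Instead we subtract from $J$, on a compact set only, a large multiple of the deficit in the Blaschke--Santal\'o inequality. The key point is that the new functional still has no local maximum. The proof of this fact builds on the test functions in E.~Milman's proof of the centro-affine Szeg\H{o}--Weinberger inequality \cite{Mil}. Comparing the superlevel sets of the two functionals then confines the whole argument to a compact set.

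\section{The variational setting}

We write $\av{g}_\nu=\frac1{2\pi}\int_{\mathbb S^1}g\,d\nu$, and omit the subscript when $\nu=d\theta$. Standard facts on convex bodies can be found in \cite{Sch}.

Let $\mathcal H$ be the Sobolev space of $\pi$-periodic $H^1$ functions, and $\mathcal H_+$ its open cone of positive functions. For $u\in\mathcal H_+$ set
\[
V(u)=\av{u^2-u'^2},\qquad p_u=V(u)\,u^{-2},\qquad J(u)=J_\mu(u)=\av{p_u}_\mu,\qquad M(u)=\av{p_u}.
\]
The functionals $J$ and $M$ are smooth and invariant under scaling. We write $p_K$, $J(K)$, $M(K)$ when $u=s_K$; in that case $\pi V(u)$ is the area of $K$. The Blaschke--Santal\'o inequality says that $M(K)\le1$, with equality only for ellipses.

Let $X$ be the space of bodies in $\Ks$ of area $\pi$, with the Hausdorff metric. It is locally path connected. Put
\[
r(K)=\log\max p_K=-2\log\min s_K,\qquad K\in X.
\]
The sets $\{r\le R\}$ are compact by Blaschke's selection theorem. The map $K\mapsto s_K$ is continuous from $X$ to $\mathcal H$, because
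\[
\av{(s_K'-s_L')^2}=\av{(s_K-s_L)^2}-\av{s_K-s_L}_{S_K-S_L}.
\]
We call $K\in X$ \emph{critical} if $dJ(s_K)=0$ on $\mathcal H$. This means that $J(K)\,s_K^3S_K=\mu$. Thus dilation gives a bijection between critical bodies and solutions of \eqref{e:main}.

For $u\in\mathcal H_+$, let $[u]\in X$ be the Wulff shape $\{x:x\cdot\omega\le u(\omega)\text{ for all }\omega\}$, dilated to have area $\pi$. It depends continuously on $u$, and $[s_K]=K$.

\begin{lemma}\label{l:wulff}
For every $u\in\mathcal H_+$ we have $p_{[u]}\ge p_u$ pointwise.
\end{lemma}

\begin{proof}
Let $s$ and $S$ be the support function and surface area measure of the Wulff shape before dilation. Then $\psi=u-s$ is nonnegative, and it vanishes on the support of $S$ by Aleksandrov's lemma. Hence $V(u)=V(s)+\av{\psi^2-\psi'^2}$. The last term is nonpositive by Wirtinger's inequality, since $\psi$ is $\pi$-periodic and has a zero. So $V(s)\ge V(u)$ and $s\le u$.
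\end{proof}

The ellipses in $X$ are the bodies $E_z$, $z\in\D$, given by
\[
s_{E_z}^2(\theta)=\frac{|e^{2i\theta}-z|^2}{1-|z|^2}.
\]
Thus $p_{E_z}$ is the Poisson kernel, and
\begin{equation}\label{e:poisson}
J(E_z)=P(z):=\operatorname{Re}F_\mu(z)>0 .
\end{equation}
For $T\in\SL$ we have $TE_z=E_{\phi_T(z)}$, where $\phi_T$ is a holomorphic automorphism of $\D$. Define $T\mu$ by $\av{g}_{T\mu}=\av{g\circ T^{-t}}_\mu$ for continuous $g$ homogeneous of degree $-2$. This action fixes $d\theta$, and it carries the datum of $K$ in \eqref{e:main} to that of $TK$. Moreover,
\begin{equation}\label{e:equiv}
J_{T\mu}(TK)=J_\mu(K),\qquad \operatorname{Re}F_{T\mu}\circ\phi_T=\operatorname{Re}F_\mu .
\end{equation}
In particular, $T\mu$ is isotropic exactly when $F_\mu'(\phi_T^{-1}(0))=0$.

Finally, define $Z:X\to\D$ by requiring that the John ellipse of $K$ be a dilate of $E_{Z(K)}$. The map $Z$ is continuous and equivariant, and it is proper by John's theorem.

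If $F_\mu$ is constant, then $\mu$ is a multiple of $d\theta$, every ellipse is critical, and Theorem \ref{t:main} holds. \emph{Until the end of Section \ref{s:proof} we assume that $F=F_\mu$ is not constant.} Then no ellipse is critical.

\section{A maximum principle}

Milman \cite{Mil} showed that $J$ has no local maximum at a smooth body of positive curvature other than an ellipse. We use his test functions, in the position introduced in \cite{LYZ}, to obtain a pointwise and quantitative statement for all bodies. In this section $C$ denotes an absolute constant, and a bar denotes the average over $j=1,\dots,4$.

\begin{lemma}\label{l:var}
Suppose $K\in X$ is not an ellipse. For $j=1,\dots,4$ there are continuous functions $\zeta_j$, numbers $q_j$, and continuous curves $K_j(\tau)$ in $X$ with $K_j(0)=K$, such that for small $\tau$
\begin{equation}\label{e:var}
p_{K_j(\tau)}\ge v_j(\tau)(1+\tau\zeta_j)\,p_K,
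\end{equation}
where the scalars $v_j(\tau)$ satisfy $v_j(\tau)=1+q_j\tau^2+O(\tau^3)$. Moreover $\overline{\zeta_j}=0$, and $\sigma:=\overline{q_j}$ satisfies
\begin{equation}\label{e:est}
0<\sigma\le C,\qquad |\zeta_j|\le C,\qquad 1-M(K)\le C\sigma,\qquad |\av{p_K\zeta_j}|\le C\sigma .
\end{equation}
\end{lemma}

\begin{proof}
The statement is $\SL$ invariant when the $\zeta_j$ are regarded as homogeneous of degree zero. Replacing $K$ by $TK$ composes the positive definite quadratic form $x\mapsto\av{(x\cdot\omega)^2/s_K}_{S_K}$ with $T^{-1}$. So we may assume, with $s=s_K$ and $S=S_K$, that
\begin{equation}\label{e:pos}
\av{e^{2i\theta}/s}_S=0 .
\end{equation}
We have $\av{1/s}_S=\av{1+s'^2/s^2}\ge1$. Therefore, for $x\in K$,
\[
\tfrac12|x|^2\le\av{(x\cdot\omega)^2/s}_S\le\av{s}_S=1 .
\]
So $K$ lies in the disk of radius $\sqrt2$, and hence in a rectangle of area $4\sqrt2\min s$. It follows that
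\begin{equation}\label{e:bounds}
\tfrac12\le s\le\sqrt2,\qquad |s'|\le\sqrt2 .
\end{equation}

Set $\xi_j=\cos(2\theta-j\pi/2)$ and $\zeta_j=\xi_j/s^2$, and define
\begin{equation}\label{e:uj}
u_j(\tau)=s\,(1+\tau\zeta_j)^{-1/2},\qquad v_j(\tau)=V(u_j(\tau)),\qquad K_j(\tau)=[u_j(\tau)].
\end{equation}
Lemma \ref{l:wulff} gives \eqref{e:var}. For Lipschitz $\varphi$, integration by parts gives $V(s\varphi)=\av{s\varphi^2}_S-\av{s^2\varphi'^2}$. By \eqref{e:pos}, $v_j$ has no linear term, and its quadratic coefficient is
\[
q_j=\av{s\zeta_j^2}_S-\tfrac14\av{s^2\zeta_j'^2}.
\]
Now $\overline{\zeta_j^2}=\frac12s^{-4}$ and $\overline{\zeta_j'^2}=2s^{-4}+2s'^2s^{-6}$. Hence
\[
\sigma=\tfrac12\av{s^{-2}+3s'^2s^{-4}}-\tfrac12\av{s^{-2}+s'^2s^{-4}}=\av{s'^2s^{-4}} .
\]
This is positive because $K$ is not a disk. The first two estimates in \eqref{e:est} now follow from \eqref{e:bounds}. So does the third, since $\av{s^2}\av{s^{-2}}\ge1$ gives $1-M(K)\le\av{s'^2}\av{s^{-2}}$.

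For the last one, put $g=\log s-\av{\log s}$. Then $|g|\le C$ and $\av{g^2}\le\av{g'^2}\le C\sigma$. After integration by parts, \eqref{e:pos} reads $4\av{\xi_jg}=\av{\xi_jg'^2}$, so $|\av{\xi_jg}|\le C\sigma$. Consequently
\[
|\av{p_K\zeta_j}|=|\av{\xi_js^{-4}}|\le C|\av{\xi_je^{-4g}}|\le C|\av{\xi_jg}|+C\av{g^2}\le C\sigma. \qedhere
\]
\end{proof}

In the next proposition the size of $b$ is not restricted. Only its derivatives are.

\begin{proposition}\label{p:max}
There is an absolute constant $\kappa>0$ with the following property. Let $t_0>0$, and let $b\in C^2(\R)$ be nonnegative and nonincreasing, with $|b'|+|b''|\le\kappa t_0$. Define
\[
G=J-b(r)(1-M)\quad\text{on }X .
\]
Then every $K\in X$ with $J(K)\ge t_0$ is a limit of bodies $L\in X$ with $G(L)>G(K)$. In particular, taking $b=0$, the functional $J$ has no local maximum on $X$.
\end{proposition}

\begin{proof}
On ellipses $G$ equals the nonconstant harmonic function $P$. So we may assume that $K$ is not an ellipse, and apply Lemma \ref{l:var}. Let $p_K$ attain its maximum at $\theta_0$, and put $a_j=\zeta_j(\theta_0)$ and $n_j=\av{p_K\zeta_j}$. Below, $J,M,r$ denote the values at $K$, and $b,b',b''$ without argument are evaluated at $r$. By \eqref{e:var},
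\begin{align*}
J(K_j(\tau))&\ge J_j:=v_j\,\bigl(J+\tau\av{p_K\zeta_j}_\mu\bigr),\\
1\ge M(K_j(\tau))&\ge M_j:=v_j\,(M+\tau n_j),\\
r(K_j(\tau))&\ge r_j:=r+\log v_j+\log(1+\tau a_j).
\end{align*}
Since $b$ is nonnegative and nonincreasing, $G(K_j(\tau))\ge J_j-b(r_j)(1-M_j)$. We expand the right side in $\tau$ and average over $j$. The linear terms cancel, and we get $\overline{G(K_j(\tau))}\ge G(K)+A\tau^2+o(\tau^2)$, where
\[
A=\sigma(J+bM)+b'\,\overline{a_jn_j}-(1-M)\Bigl(b'\sigma+\tfrac12(b''-b')\,\overline{a_j^2}\Bigr).
\]
By \eqref{e:est}, $A\ge\sigma t_0(1-C\kappa)$. This is positive if $\kappa$ is small enough.
\end{proof}

The next lemma allows us to count distinct solutions. It is an elementary version of a known property of mountain pass points \cite{Hof}.

\begin{lemma}\label{l:local}
Let $K\in X$ and $t=J(K)$, and let $U$ be a neighborhood of $K$. There is a neighborhood $U'\subset U$ of $K$ such that $U'\cap\{J>t\}$ meets at most two path components of $U\cap\{J>t\}$, and at most one if $K$ is not critical.
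\end{lemma}

\begin{proof}
Put $s=s_K$. If $K$ is not critical, choose $h\in\mathcal H$ with $dJ(s)h>0$.

If $K$ is critical, it is not an ellipse, and by \eqref{e:equiv} we may assume \eqref{e:pos}. Choose $j$ with $q_j>0$. The derivative of $J(u_j(\tau))$ at $0$ vanishes, so \eqref{e:uj} gives $J(u_j(\tau))=t\,v_j(\tau)$. Hence $h=\partial_\tau u_j(0)$ satisfies $d^2J(s)(h,h)=2tq_j>0$.

In either case, choose an open ball $\mathcal B\subset\mathcal H_+$ around $s$ on which the strict inequality persists and $[u]\in U$. Rescale $h$ so that $s\pm h\in\mathcal B$. Then $J(s+h)>t$, and in the critical case also $J(s-h)>t$.

Let $u$ be close to $s$, with $J(u)>t$. The function $\tau\mapsto J(u+\tau h)$ on $[-1,1]$ is increasing in the first case and convex in the second. So $J>t$ on the segment from $u$ to $u+\epsilon h$, where $\epsilon=1$ in the first case and $\epsilon$ is a suitable sign in the second. By continuity $J>t$ also on the segment from $u+\epsilon h$ to $s+\epsilon h$. By Lemma \ref{l:wulff}, the Wulff shapes along these segments join $[u]$ to $[s+\epsilon h]$ in $U\cap\{J>t\}$.
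\end{proof}

\section{Descending curves of the Herglotz transform}

Let $z_0$ be a zero of $F'$ of multiplicity $m$, and put $c=P(z_0)$. There are $m+1$ germs of arcs $\gamma$ with
\[
\gamma(0)=z_0,\qquad F(\gamma(t))=F(z_0)-t\quad(t\ge0).
\]
Extend each to a maximal interval $[0,\ell)$, choosing any continuation when another zero of $F'$ is met. Since $P>0$, we have $0<\ell\le c$.

As $t\to\ell$ we have $|\gamma(t)|\to1$. Indeed, the fibers of $F$ are discrete, so an accumulation point in $\D$ would be a limit, and the arc could be extended. The arcs are simple. They meet only at $z_0$, because otherwise $\operatorname{Im}F$ would be constant on a Jordan curve, hence constant.

Let $\Gamma$ be the union of these arcs; it is closed in $\D$. By the Jordan curve theorem in the one-point compactification of $\D$, the set $\D\setminus\Gamma$ has $m+1$ components, one between each two consecutive germs. We call them \emph{sectors}. Each sector contains points arbitrarily close to $z_0$ at which $P>c$.

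\begin{lemma}\label{l:barrier}
The set $\{K\in X: Z(K)\in\Gamma,\ J(K)\ge c\}$ is compact.
\end{lemma}

\begin{proof}
The set is closed and $Z$ is proper. So it suffices to exclude a sequence with $J(K_n)\ge c$ and $Z(K_n)=\gamma(t_n)$, where $\gamma$ is one of the arcs and $t_n\to\ell$.

Choose $T_n\in\SL$ with $\phi_{T_n}(\gamma(t_n))=0$, and put $\mu_n=T_n\mu$. Then $\av{1}_{\mu_n}=c-t_n$ and $Z(T_nK_n)=0$. After passing to a subsequence, $\mu_n\to\nu$ weakly and $T_nK_n\to L\in X$. Since $F_{\mu_n}(0)$ is real, \eqref{e:equiv} gives
\[
F_{\mu_n}(\phi_{T_n}(\gamma(t)))=c-t,\qquad t_n\le t<\ell .
\]
These paths start at $0$ and cross every circle $|z|=\rho<1$. Also $F_{\mu_n}\to F_\nu$ locally uniformly. Hence $F_\nu$ takes the value $c-\ell$ on each of these circles. By the identity theorem $F_\nu\equiv c-\ell$, that is, $\nu=(c-\ell)\,d\theta$. It follows that
\[
J(K_n)=J_{\mu_n}(T_nK_n)\to(c-\ell)M(L)<c ,
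\]
a contradiction.
\end{proof}

\section{Proof of the main theorem}\label{s:proof}

\begin{proof}
Suppose that there are exactly $m$ critical bodies, with $m<N(\mu)$. Choose distinct zeros $z_1,\dots,z_k$ of $F'$ whose multiplicities satisfy $\sum m_i>m$. Let $c_i=P(z_i)$, let $\Gamma_i$ be the set constructed above for $z_i$, and put $\Sigma_i=Z^{-1}(\Gamma_i)$ and $t_0=\min c_i$.

\smallskip
\emph{Step 1: joining the sectors.} If $j\ne i$ and $c_j\le c_i$, then $z_i\notin\Gamma_j$, because $P<c_j$ on $\Gamma_j\setminus\{z_j\}$. Choose a neighborhood $U_i$ of $E_{z_i}$ that misses $\Sigma_j$ for all such $j$. The ellipse $E_{z_i}$ is not critical. By Lemma \ref{l:local}, there is a compact path connected set $Y_i\subset U_i\cap\{J>c_i\}$ that contains an ellipse from every sector of $\Gamma_i$. Fix $\eta>0$ such that
\begin{equation}\label{e:Y}
J>c_i+\eta\ \text{ on }Y_i,\qquad i=1,\dots,k .
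\end{equation}

\smallskip
\emph{Step 2: the penalized functional.} By Lemma \ref{l:barrier}, the set
\[
\Sigma=\bigcup_i\bigl(\Sigma_i\cap\{J\ge c_i+\eta\}\bigr)
\]
is compact. It contains no ellipse, so $1-M$ has a positive lower bound on it. Choose $b$ as in Proposition \ref{p:max}, equal to a large constant on $r(\Sigma)$ and then decreasing slowly until it vanishes on some half-line $[R,\infty)$. We obtain
\begin{equation}\label{e:G}
G\le J,\qquad G=J\ \text{ on ellipses and on }\{r\ge R\},\qquad G\le c_i+\eta\ \text{ on }\Sigma_i .
\end{equation}

Every path component of $\{J>t\}$ meets $\{G>t\}$. Otherwise it would lie in the compact set $\{r\le R\}$. Being open and relatively closed in $\{J>t\}$, it would then contain a local maximum of $J$.

Using Lemma \ref{l:local}, we can therefore assign to each critical body $K$ two bodies $K^\pm\in\{G>J(K)\}$, possibly equal, with the following property: every body in $\{J>J(K)\}$ that is close enough to $K$ can be joined in that set to $K^+$ or to $K^-$.

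\smallskip
\emph{Step 3: a labeling of the sectors.} Consider tuples $(\chi_1,\dots,\chi_k)$ of real functions on $X$ such that $\chi_i$ is constant on the preimage under $Z$ of each sector of $\Gamma_i$, and vanishes on $\Sigma_i$ and on the preimage of one fixed sector. These tuples form a vector space of dimension $\sum m_i>m$. So there is a nonzero tuple for which $\chi=\sum\chi_i$ satisfies
\begin{equation}\label{e:chi}
\chi(K^+)=\chi(K^-)\quad\text{for every critical body }K .
\end{equation}
Among the indices with $\chi_i\not\equiv0$, fix one with $c_i$ largest, and put $t_1=c_i+\eta$. The function $\chi$ takes finitely many values. By \eqref{e:G} it is locally constant on $\{G>t_1\}$.

Call a level $t\ge t_1$ \emph{bad} if some path in $\{J>t\}$ has its endpoints in $\{G>t\}$ and $\chi$ takes different values at them.

The level $t_1$ is bad. Indeed, $\chi_i$ takes different values at two of the ellipses chosen in $Y_i$, every other $\chi_j$ is constant on $Y_i$, and \eqref{e:Y} holds. Large levels are not bad, since $J$ is bounded on each $\Sigma_j$. If $t$ is bad, so are all levels in $[t_1,t]$ and all slightly larger ones. Hence the bad levels form an interval $[t_1,t^*)$ with $t_1<t^*<\infty$.

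\smallskip
\emph{Step 4: extending the labeling.} The level $t^*$ is not bad. By Step 2 there is therefore a unique locally constant function $\hat\chi$ on $\{J>t^*\}$ that agrees with $\chi$ on $\{G>t^*\}$.

Let $J(K)=t^*$. Then $\hat\chi$ is constant on $U'\cap\{J>t^*\}$ for some neighborhood $U'$ of $K$. This follows from Lemma \ref{l:local} if $K$ is not critical, and from \eqref{e:chi} if it is. By Proposition \ref{p:max}, $\{J>t^*\}$ is dense in $\{J\ge t^*\}$. So $\hat\chi$ extends to a locally constant function on $\{J\ge t^*\}$. By the same proposition, $\{G>t^*\}$ is dense in $\{G\ge t^*\}$. Hence
\begin{equation}\label{e:agree}
\hat\chi=\chi\quad\text{on }\{G\ge t^*\}.
\end{equation}

\smallskip
\emph{Step 5: the contradiction.} Let $t$ be a bad level and $\alpha:[0,1]\to X$ a path that shows it. We claim that $\alpha$ can be taken in $\{r\le R\}$. Let $I$ be the compact set consisting of $0$, $1$ and the times at which $r\ge R$. By \eqref{e:G}, $\alpha(I)\subset\{G>t\}$. So $\chi\circ\alpha$ is locally constant on $I$, and it is not constant. Take two points of $I$ with different values and at minimal distance. No point of $I$ lies between them, so the part of $\alpha$ between them proves the claim.

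Choose such paths for a sequence of levels increasing to $t^*$. Since $\{r\le R\}$ is compact, a subsequence of their images converges in the Hausdorff sense to a compact connected subset of $\{J\ge t^*\}$. We may assume that the endpoints converge too. Their limits lie in $\{G\ge t^*\}\subset\{G>t_1\}$, so $\chi$ takes different values at them. By \eqref{e:agree}, the locally constant function $\hat\chi$ takes two values on a connected set. This is impossible.
\end{proof}

\section{Necessary conditions and the number of solutions}

Let $f$ be smooth, positive, even and nonconstant. The operator $D$ multiplies $e^{2ik\theta}$ by $|k|$. Hence, with $F=F_f$,
\begin{equation}\label{e:boundary}
zF'(z)=Df(\theta)-\tfrac i2f'(\theta),\qquad z=e^{2i\theta}.
\end{equation}
Suppose $K$ is a solution for $f$, and put $w=s_K^2$. Then
\begin{equation}\label{e:w}
f=w^2+\tfrac12ww''-\tfrac14w'^2,\qquad f'=\tfrac12w\,(w'''+4w').
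\end{equation}
Let $\mathcal Q=\operatorname{span}\{1,\cos2\theta,\sin2\theta\}$, the space of quadratic forms restricted to $\mathbb S^1$. Integrating by parts in \eqref{e:w} gives the Kazdan--Warner identity of \cite{ACW}:
\begin{equation}\label{e:KW}
\av{f'Q/w}=0\qquad(Q\in\mathcal Q).
\end{equation}
Let $Q_\theta\in\mathcal Q$ be the element that agrees with $w$ to second order at $\theta$. By \eqref{e:w}, its determinant as a quadratic form is $f(\theta)$. So $\sqrt{Q_\theta}$ is the support function of an ellipse of area $\pi\sqrt{f(\theta)}$.

The following lemma is a case of the theorem on clean flexes of Thorbergsson and Umehara \cite{TU}. We include the proof, whose method goes back to H.~Kneser.

\begin{lemma}\label{l:clean}
There are two points $\theta$, distinct modulo $\pi$, with $Q_\theta\ge w$ everywhere, and two with $Q_\theta\le w$ everywhere.
\end{lemma}

\begin{proof}
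We prove the first claim for any smooth $\pi$-periodic $w$; the second follows by considering $-w$. Call $\theta$ \emph{clean} if $Q_\theta\ge w$. Call $[a,b]$, with $a<b<a+\pi$, \emph{admissible} if some $Q\in\mathcal Q$ satisfies $Q\ge w$ with equality at $a$ and $b$.

Let $[a,b]$ and $Q$ be as above, and let $m\in(a,b)$ satisfy $Q(m)>w(m)$. Take the least $\lambda\ge0$ for which $\tilde Q=Q_m+\lambda\sin^2(\cdot-m)\ge w$. If $\lambda=0$, then $m$ is clean. Otherwise $\tilde Q$ touches $w$ at a second point $m'$. The function $\tilde Q-Q\in\mathcal Q$ is negative at $m$ and nonnegative at $a$ and $b$. So it has two simple zeros, and modulo $\pi$ it is negative only inside $(a,b)$. It is nonpositive at $m'$, and a zero there would be double. Hence $m'\in(a,b)$, and $m,m'$ bound an admissible interval.

Apply this at midpoints, simply halving the interval when $Q(m)=w(m)$. We obtain a clean point in $[a,b]$, or else nested admissible intervals shrinking to a point $\theta$. In the second case the corresponding elements of $\mathcal Q$ converge to $Q_\theta$ by Hermite interpolation, so $\theta$ is clean. We can even find a clean point in $(a,b)$. This is trivial if $Q=w$ on $(a,b)$, and otherwise we first apply the previous paragraph at a point where $Q>w$.

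Finally, let $Q$ minimize $\av{Q}$ subject to $Q\ge w$. It touches $w$. If it did so only at $a$ modulo $\pi$, subtracting a small positive multiple of $\sin^2(\cdot-a)-\frac14$ would contradict minimality. So there are admissible intervals $[a,b]$ and $[b,a+\pi]$, and each has a clean point in its interior.
\end{proof}

\begin{theorem}\label{t:nec}
Suppose that $f$ has a solution of area $A$. Then $[0,\pi)$ contains two critical points of $f$ at which $f>(A/\pi)^2$ and $Df>0$, and two at which $f<(A/\pi)^2$ and $Df<0$.
\end{theorem}

\begin{proof}
Take one of the four points in Lemma \ref{l:clean}, and rotate it to $0$. Since $w-Q_0$ does not change sign, it vanishes to fourth order at $0$, so $f'(0)=0$ by \eqref{e:w}. As $f$ is not constant, $w\not\equiv Q_0$. Comparing the areas of $K$ and of the osculating ellipse gives the inequality for $f(0)$.

Put $x=\cot\theta$ for $0<\theta<\pi$, and set
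\[
W(x)=\frac{w}{\sin^2\theta}=s_K(x,1)^2,\qquad q(x)=\frac{Q_0}{\sin^2\theta},\qquad\psi=W-q .
\]
The function $W$ is convex, $q$ is a quadratic polynomial with $q_{xx}>0$, and $\partial_x^k\psi=O(|x|^{-2-k})$ at infinity. Equation \eqref{e:w} becomes
\begin{equation}\label{e:line}
f=\tfrac12WW_{xx}-\tfrac14W_x^2,
\end{equation}
and the same expression for $q$ equals $f(0)$. Integrating by parts, we find
\begin{align*}
-2\pi Df(0)&=\int_\R(f-f(0))\,dx\\
&=\int_\R\Bigl(\tfrac12q\psi_{xx}+\tfrac12q_{xx}\psi-\tfrac12q_x\psi_x+\tfrac12\psi\psi_{xx}-\tfrac14\psi_x^2\Bigr)dx\\
&=\frac34\int_\R\psi\,(q_{xx}+W_{xx})\,dx .
\end{align*}
Therefore $Df(0)>0$ if $Q_0\ge w$, and $Df(0)<0$ if $Q_0\le w$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:eight}]
Assume (1). By Theorem \ref{t:nec}, $f$ has exactly four critical points modulo $\pi$. If $f'$ changed sign at only two of them, an element of $\mathcal Q$ changing sign at those two would contradict \eqref{e:KW}. So there are two local maxima and two local minima modulo $\pi$, and each maximum exceeds both minima. Theorem \ref{t:nec} now gives (2).

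Assume (2). By \eqref{e:boundary}, $zF'$ has no zero on $\partial\D$, and its argument increases by $\pi$ on each of the four arcs between consecutive critical points. Thus $zF'$ has two zeros in $\D$ and $N(f)=1$, which gives (3).

Finally, (3) implies (1) by Theorem \ref{t:main}.
\end{proof}

Our second necessary condition is quantitative. It forces $F'$ to be quadratically small somewhere.

\begin{proposition}\label{p:quant}
Let $K$ be a solution for $f$, and put $\delta=\frac\pi2\max|f'/f|$. There are $z\in\D$ and $\theta_0$ such that
\[
|F'(z)|\le2(e^\delta-1)\av{|f'|},\qquad \Bigl|\log\frac{s_K^2}{\sqrt{f(\theta_0)}\,s_{E_z}^2}\Bigr|\le\delta .
\]
\end{proposition}

\begin{proof}
Differentiating the conditions that define $Q_\theta$, and using \eqref{e:w}, we get
\[
\partial_\theta Q_\theta(t)=\frac{f'(\theta)}{w(\theta)}\sin^2(t-\theta).
\]
The Gram determinant of the form $Q_\theta$ gives $Q_\theta(t)\,w(\theta)\ge f(\theta)\sin^2(t-\theta)$. Hence $|\partial_\theta\log Q_\theta(t)|\le2\delta/\pi$.

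Rotate so that $w$ attains its minimum at $\theta_0=0$. Integrating from $\theta=0$ to $\theta=t$, we obtain for $|t|\le\pi/2$
\begin{equation}\label{e:close}
\Bigl|\log\frac{w(t)}{Q_0(t)}\Bigr|\le\frac{2\delta|t|}\pi,\qquad \Bigl|1-\frac{Q_0(t)}{w(t)}\Bigr|\le(e^\delta-1)|\sin t| .
\end{equation}
We can write $Q_0=a(y^2\cos^2t+\sin^2t)$ with $0<y\le1$. Then $Q_0=\sqrt{f(0)}\,s_{E_z}^2$ for $z=(1-y)/(1+y)$, which proves the second estimate.

The function $Q=a\cos t\,(y\cos t-i\sin t)$ lies in $\mathcal Q+i\mathcal Q$, and
\[
\frac Q{Q_0}=\frac{\cos t}{y\cos t+i\sin t}=\frac1{1+y}+\frac2{(1+y)^2}\,\frac1{e^{2it}-z}.
\]
In particular $|Q/Q_0|\le1/|\sin t|$. Integration by parts gives $\av{f'/(e^{2it}-z)}=iF'(z)$. By \eqref{e:KW} and \eqref{e:close},
\[
\frac{2|F'(z)|}{(1+y)^2}=\Bigl|\av{f'\frac Q{Q_0}\Bigl(1-\frac{Q_0}w\Bigr)}\Bigr|\le(e^\delta-1)\av{|f'|}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:sharp}]
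(1) Adding $c\,d\theta$ does not change $F'$. By Hurwitz's theorem, an isolated zero of $F_\mu'$ persists under weakly small perturbations of $\mu$. So Theorem \ref{t:main} gives one direction.

Conversely, let $N(\mu)=0$. The smooth positive functions $f_\rho(\theta)=\operatorname{Re}F_\mu(\rho e^{2i\theta})$ converge weakly to $\mu$ as $\rho\uparrow1$, and $\inf_\D|F_{f_\rho}'|>0$. For the datum $f_\rho+c$ we have $\delta\to0$ as $c\to\infty$. By Proposition \ref{p:quant}, it is not solvable for large $c$.

(2) Only the upper bound remains to be proved. After scaling, the datum is $1+\epsilon f$ with $\epsilon=1/c$. By Proposition \ref{p:quant}, as $\epsilon\to0$ all solutions approach the finitely many ellipses $E_z$ with $F_f'(z)=0$. The convergence is uniform, and hence holds in $\mathcal H$.

Modulo dilations, the solutions are critical points of $M+\epsilon J_f$. For $\av{h}=0$ we have $M(1+h)=1+\av{4h^2-h'^2}+O(\|h\|_{\mathcal H}^3)$. By affine invariance, the ellipses therefore form a nondegenerate critical manifold of $M$. By Lyapunov--Schmidt reduction and \eqref{e:poisson}, the critical points near $E_z$ correspond to those of a function of the form $1+\epsilon\operatorname{Re}F_f+O(\epsilon^2)$, with error in $C^2$ near $z$. A simple zero of $F_f'$ is a nondegenerate critical point of $\operatorname{Re}F_f$. So there is exactly one solution near each of these ellipses.
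\end{proof}

\begin{example}\label{ex}
We construct a solvable positive step function with $N=0$. Let $(\gamma_{-2},\dots,\gamma_2)=(1,-4,6,-4,1)$ and
\[
W(x)=60x^2+1204x+8000+3\sum_{k=-2}^2\gamma_k(x-k)_+^2 .
\]
The sum vanishes for $|x|\ge2$, and $W(k)=(k+20)^3$ at the five knots. The function $f$ given by \eqref{e:line} is piecewise constant, with jump $3\gamma_kW(k)$ at $k$. Its successive values are
\[
117596,\quad135092,\quad52784,\quad196784,\quad85652,\quad117596 .
\]
These are positive, so $W=s_K(x,1)^2$ for a body $K\in\Ks$ bounded by elliptic arcs, and $K$ is a solution for $f$.

The variable $x=\cot\theta$ is a M\"obius function of $e^{2i\theta}$, and it identifies $\D$ with a half-plane. There the derivative of $F_f$ is a nonzero constant times
\[
\sum_{k=-2}^2\frac{\gamma_k(k+20)^3}{x-k}=\frac{24\,(x+20)^3}{x(x^2-1)(x^2-4)} .
\]
This has no zero off the real axis, so $N(f)=0$.
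\end{example}

\section{Conclusions}\label{s:concl}

We first compare the main theorem with the criterion of Ai, Chou and Wei \cite{ACW}, as stated in \cite[Section 7]{Iv}. Their function $B$ equals $-2\pi Df$. They assume that $f$ is positive and $C^2$, that $B$ and $f'$ have no common zero, and that the winding number of $(-B,f')$ over $[0,\pi]$ is not $-1$. By \eqref{e:boundary}, the second assumption says that $F_f'$ has no zero on $\partial\D$, and the winding number is then $-1-N(f)$. Thus Theorem \ref{t:main} removes the regularity, positivity and nondegeneracy assumptions, and turns the degree into a lower bound for the number of distinct solutions.

Elementary complex analysis now yields explicit existence results.

\begin{corollary}
Let $\mu$ be a nonzero, finite, even measure, and put $\mu_j=\av{e^{-2ij\theta}}_\mu/\av{1}_\mu$.
\begin{enumerate}
\item If $\mu_1=\dots=\mu_{k-1}=0$, for instance if $\mu$ has period $\pi/k$, there are at least $k-1$ solutions.
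\item If $\mu$ consists of $k$ antipodal pairs of atoms, there are at least $k-1$ solutions.
\item If $\mu_1\neq0$ and $|\mu_2|>2|\mu_1|\log(4/|\mu_1|)$, then $\mu$ is solvable.
\item If $f$ is smooth and even and $0<\epsilon<\min f$, then $f+\epsilon\cos2k\theta$ has at least $k-1$ solutions whenever $\epsilon k>\max_{\overline\D}|F_f'|$.
\end{enumerate}
\end{corollary}

\begin{proof}
In (1), $F'$ vanishes at $0$ to order at least $k-1$. In (2), $(F-1)/(F+1)$ is a Blaschke product of degree $k$, so it has $k-1$ critical points in $\D$.

For (3), normalize $\av1_\mu=1$. Then $g(z)=F'(z/2)/8$ maps $\D$ into $\D$, with $g(0)=\mu_1/4$ and $g'(0)=\mu_2/4$. If $g$ has no zero, the Schwarz lemma applied to $\log g$ gives $|g'(0)|\le2|g(0)|\log(1/|g(0)|)$, contrary to the hypothesis.

Part (4) follows from Rouch\'e's theorem applied to $F_f'+\epsilon kz^{k-1}$.
\end{proof}

Part (4) is an explicit form of the density theorem of \cite{Iv}. Part (1) shows that uniqueness up to special linear transformations, asserted in \cite[Section 6]{Iv}, already fails for $f=2+\cos6\theta$. Indeed, the stabilizer of this datum in $\SL$ consists of the rotations by multiples of $\pi/3$. These fix the $\pi/3$-periodic solution of \cite{Chen,Iv}, yet a second solution exists. Special data with infinitely many solutions were constructed earlier by Li \cite{Li}.

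Two questions remain open. The first is to describe exactly the solvable measures with $N(\mu)=0$. They exist by Example \ref{ex}, but by Theorem \ref{t:eight} none of them is a smooth positive function with eight critical points. The second is to find a counterpart of Theorem \ref{t:main} without evenness or in higher dimensions. Our proof uses evenness and the dimension through \eqref{e:poisson} and Lemma \ref{l:barrier}.

\end{document}
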